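\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dgf}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}
\title{Sums of squares and the $u$-invariant of Laurent series fields via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hu's theorem that $\mathbb{R}\ls{x,y,z}$ has Pythagoras number $4$. The same argument yields his formulas for the Pythagoras number and the $u$-invariant of $k\ls{x,y}$ over any field $k$ of characteristic different from $2$. The main step is an explicit Newton iteration that glues isotropic vectors by means of partial fractions in one variable. We need no resolution of singularities, no cohomology and no previously known local-global principle.
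\end{abstract}

\section{Introduction}

All fields have characteristic different from $2$, and all quadratic forms are regular. For a field $K$, the Pythagoras number $p(K)$ is the least number of squares that suffices to write every sum of squares in $K$. If $K$ is nonreal, the level $s(K)$ is the least number of squares with sum $-1$. We write $u(K)$ for the supremum of the dimensions of the anisotropic forms whose Witt class has finite order. The values of $p$ and $u$ may be infinite.

Choi, Dai, Lam and Reznick \cite{CDLR} studied these invariants for Laurent series fields, and conjectured that $p(\mathbb{R}\ls{t_1,\dotsc,t_n})\le 2^{n-1}$ for $n\ge 3$. Hu \cite{Hu15} settled the cases of two variables over an arbitrary field and of three variables over $\mathbb{R}$. Our purpose is to give a simpler proof of his two main results.

\begin{thm}[{\cite[Thm.~1.1]{Hu15}}]\label{thmA}
For every field $k$,
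\[
p(k\ls{x,y})=\sup_{\ell}\,p(\ell(t))\quad\text{and}\quad u(k\ls{x,y})=2\sup_{\ell}\,u(\ell(t))\,,
\]
where $\ell$ runs through the finite extensions of $k$.
\end{thm}

Hu obtains the upper bounds by comparing $k\ls{x,y}$ with $k\ls{y}(x)$ and applying results of Becher, Grimm and Van Geel \cite{BGV}. These depend on the local-global principle of Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS}, hence on the field patching of Harbater, Hartmann and Krashen \cite{HHK09} and on resolution of singularities of surfaces.

\begin{thm}[{\cite[Thms.~1.2 and 5.1]{Hu15}}]\label{thmB}
Let $k$ be a real field with $p(k(x,y))\le 4$, for instance $k=\mathbb{R}$. Then
\[
p(k\ls{x,y,z})=p(k\ls{x,y}(z))=4\,,
\]
and every finite extension $L$ of $k\ls{x,y}$ satisfies $2\le p(L)\le 3$.
\end{thm}

The original proof uses a second local-global principle \cite{Hu12}, which rests on resolution of singularities and on results about Brauer groups of surfaces \cite{CTOP}. Stronger principles for extensions of $k\ls{x,y}$ are now available \cite[Cor.~4.7]{HHK15}, \cite{BGG}; they rely on patching and on resolution. Benoist \cite{Ben} proved the conjecture of \cite{CDLR} for all $n$, using Hironaka's theorem, \'etale cohomology and the Milnor conjecture.

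\vskip2mm

We derive both theorems from one statement, Proposition~\ref{glue}: a form of dimension at least $3$ that is anisotropic over a finite separable extension $L$ of $k\ls{x,y}$ stays anisotropic at some point of the exceptional line of the blowup of $k\ps{x,y}$. Repeating this, one arrives at a henselian valued field, where the question passes to the residue field.

Statements of this kind are known from patching; the closest is \cite[Prop.~4.4]{HHK15}. Successive approximation in the orthogonal group comes from \cite{HHK09}, and the passage to the limit along a chain of blowups is used in \cite[\S2]{HHKP}. The simplification has two sources. First, we never choose a model of $L$. Only regular local rings are blown up, and $L$ is carried along as a free module. So the only curve that occurs is the projective line, which also accounts for the fields $\ell(t)$ in Theorem~\ref{thmA}. Second, we glue the isotropic vectors themselves, by an explicit formula. Partial fractions then replace the factorization and intersection theorems of field patching.

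Sections~\ref{secGlue} and~\ref{secTwo} contain this argument. The lower bounds in section~\ref{secLower} and the step from two variables to three in section~\ref{secThree} are the easy parts, and there we follow \cite{Hu15}. The results quoted without proof are classical, and are stated where they are needed.

\section{Residue forms and lower bounds}\label{secLower}

Our notation for quadratic forms is that of \cite{Lam}. Let $v$ be a valuation on a field $K$, with value group $\Gamma$ and residue field $\kappa$. Any form over $K$ can be written $q\cong c_1q_1\perp\dots\perp c_rq_r$, where the $q_j$ are diagonal with unit coefficients and the $v(c_j)$ are distinct modulo $2\Gamma$. If the residue forms $\bar q_j$ are all anisotropic, then so is $q$, as one sees by comparing values. If $v$ is henselian and $\bar q_j$ is isotropic, then $q_j$ splits off a hyperbolic plane over the valuation ring. For henselian $v$ this gives Springer's formula for the anisotropic parts,
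\begin{equation}\label{springer}
\dim q_{an}=\sum_j\dim(\bar q_j)_{an}\,.
\end{equation}
Applied to multiples of $q$, it shows that the residue forms of a torsion form are torsion.

The first lemma below is from \cite[Props.~4.3 and 5.2]{BGV} and \cite[Prop.~5]{Sch}, and the second is a case of \cite[Lemma~2.2]{Hu15}. We include the short proofs.

\begin{lemma}\label{lower}
If $K$ has a discrete valuation with residue field $\kappa$, then $p(K)\ge p(\kappa)$ and $u(K)\ge 2u(\kappa)$. If $\kappa$ is nonreal, then $p(K)>s(\kappa)$.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer and $\varphi$ an anisotropic torsion form over $\kappa$. For the bound on $u(K)$, it is enough to find a form $\psi$ with unit coefficients such that $\bar\psi$ is Witt equivalent to $\varphi$ and $\psi\otimes\dgf{1,-\pi}$ is torsion. Indeed, by \eqref{springer} over the completion, the anisotropic part of this product has dimension at least $2\dim\varphi$.

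Suppose $\kappa$ is real. A sum of squares that is not a sum of $m$ squares in $\kappa$ lifts to an element of $K$ with the same property, so $p(K)\ge p(\kappa)$. By \cite[Satz~22]{Pf}, $\varphi$ is Witt equivalent to a sum of forms $\dgf{a,-ad}$ with $d$ a sum of squares. Lifting each $d$ to a sum of squares gives a torsion form $\psi$, as required.

Suppose $\kappa$ is nonreal. Some $\sigma=1+\sum a_i^2$ has positive value, and either $\sigma$ or $(1+\pi)^2+\sum a_i^2$ is a uniformizer. So we may assume that $\pi$ is a sum of squares. Then $\dgf{1,-\pi}$ is torsion, and any lift $\psi$ of $\varphi$ will do. The form $s(\kappa)\times\dgf{1}\perp\dgf{-\pi}$ has anisotropic residue forms, so $p(K)\ge s(\kappa)+1\ge p(\kappa)$.
\end{proof}

\begin{lemma}\label{divisor}
For every finite extension $\ell/k$, the field $k\ls{x,y}$ has a discrete valuation with residue field $\ell(t)$.
\end{lemma}
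\begin{proof}
Blow up a two-dimensional regular local ring with residue field $k'$. Every finite simple extension of $k'$ is the residue field of a closed point of the exceptional line $\mathbb{P}^1_{k'}$, and the local ring there is again regular of dimension two. Starting from $k\ps{x,y}$, we thus reach in finitely many steps such a ring with residue field $\ell$ and fraction field $k\ls{x,y}$. Take its order valuation.
\end{proof}

\section{Gluing isotropic vectors using partial fractions}\label{secGlue}

Let $A=k\ps{x,y}$ and $F=k\ls{x,y}$, and put $t=y/x$. Then
\[
A=\Bigl\{\,\sum_{d\ge0}c_dx^d\ \Big|\ c_d\in k[t],\ \deg c_d\le d\,\Bigr\}.
\]
For a place $P$ of $k(t)/k$, let $K_P$ be the completion of $k(t)$ and $O_P$ its valuation ring. The completed local ring of the blowup of $A$ at the point $P$ of the exceptional line is
\[
A_P=O_P\ps{x}\quad(P\ne\infty),\qquad
A_\infty=O_\infty\ps{y}=\Bigl\{\,\sum_{d\ge0}c_dx^d\ \Big|\ c_d\in t^dO_\infty\Bigr\}.
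\]
We have $A\subseteq A_P\subseteq K_P\ps{x}$. Let $F_P$ be the fraction field of $A_P$. To the generic point of the line we attach
\[
F_\eta=\bigcup_{0\ne h\in k[t]}k[t,1/h]\ls{x}\ \subseteq\ k(t)\ls{x}\,.
\]
This is a field containing $F$, and its $x$-adic valuation is henselian with residue field $k(t)$. Indeed, after enlarging $h$, inverting a series or lifting a simple root takes place in a single complete ring $k[t,1/h]\ps{x}$.

\begin{lemma}\label{pf}
Let $0\ne h\in k[t]$, let $Z$ consist of $\infty$ and the places dividing $h$, and put $H=x^{1+\deg h}\,h(t)\in A$. In $R=\prod_{P\in Z}K_P\ps{x}$ consider the $x$-adically closed subrings
\[
R_1=k[t,1/h]\ps{x}\quad\text{(embedded diagonally)}\qquad\text{and}\qquad R_2=\prod_{P\in Z}A_P\,.
\]

$(\mathrm{i})$ $x^NR=(R_1\cap x^NR)+(R_2\cap x^NR)$ for every $N\ge0$.

$(\mathrm{ii})$ $R_1\cap R_2=A$.

$(\mathrm{iii})$ $R_2[1/H]$ is $x$-adically dense in $R[1/x]$.
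\end{lemma}
\begin{proof}
We look at the coefficient of each $x^d$.

(i) Given $c_P\in K_P$ for $P\in Z$, let $c\in k[t,1/h]$ be the sum of the principal parts of the $c_P$ at the finite places and the polynomial part of $c_\infty$. Then $c_P-c\in O_P$ for all $P\in Z$, and $O_\infty\subseteq t^dO_\infty$ for $d\ge0$.

(ii) A rational function that has no finite pole and lies in $t^dO_\infty$ is a polynomial of degree at most $d$.

(iii) For $P\in Z$, $c\in K_P$ and $d\in\mathbb{Z}$, we have $H^mcx^d\in A_P$ for large $m$. So $R_2[1/H]$ contains all Laurent polynomials in $x$.
\end{proof}

If $L/F$ is finite separable and $F'/F$ is any extension, then $L\otimes_FF'$ is a finite product of fields. We call these fields the \emph{composita} $LF'$.

\begin{prop}\label{glue}
Let $L/F$ be a finite separable extension and $q$ a form of dimension $n\ge3$ over $L$. If $q$ is isotropic over every compositum $LF_\eta$ and, for all $P$, over every compositum $LF_P$, then $q$ is isotropic over $L$.
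\end{prop}
\begin{proof}
Write $L=F(\theta)$ with $\theta$ integral over $A$. Since $A$ is normal, $B=A[\theta]$ is a free $A$-module. We may assume that $q(v)=\dgf{v,v}$, where $\dgf{v,v'}=v^{\top}Dv'$ and $D$ is a diagonal matrix over $B$.

Over $L\otimes_FF_\eta$ there is a zero $a$ of $q$ that is nonzero in every factor, and hence a vector $w$ with $\dgf{w,a}=1$. After multiplying $a$ and $w$ by powers of $x$, we have for some $h$ and some $c\ge0$
\[
a,w\in\bigl(B\otimes_Ak[t,1/h]\ps{x}\bigr)^n,\qquad q(a)=0,\qquad \dgf{w,a}=x^c.
\]
Fix this $h$. From now on $R$, $R_1$, $R_2$ denote the rings of Lemma~\ref{pf} tensored over $A$ with $B$. As $B$ is free, the lemma still holds, with $R_1\cap R_2=B$. The ring $\Omega=R[1/x]$ is a finite product of fields, and $a$ is nonzero in each of them. Congruences modulo $x^N$ mean modulo $x^NR$.

\vskip2mm

\emph{Step 1. There is $b\in R_2[1/H]^n$ with $q(b)=0$ and $b\equiv a\pmod{x^{2c+1}}$.}

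Let $E$ be a compositum $LF_P$ with $P\in Z$. For each of the finitely many factors of $\Omega$ lying over $E$, the vectors of $E^n$ orthogonal to $a$ in that factor form a proper subspace. These subspaces do not cover the zeros of $q$ in $E^n$: as $n\ge3$ and $q$ is isotropic over the infinite field $E$, the zeros are Zariski dense in an irreducible quadric. Choose a zero outside these subspaces for every $E$, and clear denominators. We obtain $e\in R_2^n$ with $q(e)=0$ and $\dgf{a,e}$ invertible in $\Omega$.

For all $\mu\in\Omega$ and $v\in\Omega^n$, the vector
\[
b(\mu,v)=\mu\,\bigl(q(v)\,e-2\dgf{v,e}\,v\bigr)
\]
is a zero of $q$. It equals $a$ when $v=a$ and $\mu=-1/(2\dgf{a,e})$. By Lemma~\ref{pf}\,(iii) we can approximate these values of $v$ and $\mu$ over $R_2[1/H]$, and a close enough approximation gives $b$.

\vskip2mm

\emph{Step 2. Let $a',b'\in R^n$ be zeros of $q$, both congruent to $a$ modulo $x^{c+1}$, with $a'\equiv b'\pmod{x^N}$ for some $N>2c$. Then there are isometries $g_i\in M_n(R_i)$ of $q$ such that}
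\[
g_1\equiv g_2\equiv1\pmod{x^{N-c}}\qquad\text{and}\qquad g_1a'\equiv g_2b'\pmod{x^{N+1}}.
\]

Put $\delta=a'-b'$. Since $\dgf{w,a'+b'}\equiv 2x^c\pmod{x^{c+1}}$, this element is $x^c$ times a unit of $R$. So the alternating matrix
\[
T=\frac{\delta w^{\top}-w\delta^{\top}}{\dgf{w,a'+b'}}
\]
has entries in $x^{N-c}R$. As $\dgf{\delta,a'+b'}=q(a')-q(b')=0$, it satisfies
\[
TD(a'+b')=\delta\,.
\]
By Lemma~\ref{pf}\,(i), we can write $T=T_1+T_2$ with $T_i$ alternating and with entries in $R_i\cap x^{N-c}R$. The matrices $S_i=T_iD$ satisfy $S_i^{\top}D=-DS_i$. Hence their Cayley transforms
\[
g_1=(1-S_1)(1+S_1)^{-1},\qquad g_2=(1+S_2)(1-S_2)^{-1}
\]
are isometries of $q$. Geometric series show that $g_i\in M_n(R_i)$ and that, modulo $x^{2N-2c}$,
\begin{align*}
g_1a'-g_2b'&\equiv\delta-2S_1a'-2S_2b'\\
&=(S_1+S_2)(a'+b')-2S_1a'-2S_2b'=(S_2-S_1)\,\delta\equiv0\,.
\end{align*}
This proves Step 2, because $2N-2c\ge N+1$.

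\vskip2mm

\emph{Step 3. Passage to the limit.}

Since $N-c\ge c+1$, the pair $(g_1a',g_2b')$ satisfies the hypotheses of Step 2 with $N+1$ in place of $N$. Start from $(a,b)$ with $N=2c+1$ and iterate. We get two sequences of zeros of $q$ that converge in $R^n$ to the same vector $a^*$. If $H^mb\in R_2^n$, then the first sequence stays in $R_1^n$ and the second stays in $H^{-m}R_2^n$. Therefore
\[
H^ma^*\in(R_1\cap R_2)^n=B^n.
\]
This vector is a zero of $q$. It is nonzero because $\dgf{w,a^*}\equiv x^c\pmod{x^{c+1}}$.
\end{proof}

\section{The case of two variables}\label{secTwo}

We recall two classical facts about a two-dimensional regular local ring $A_0$ \cite[Lemma~12 and Thm.~1]{Abh}.

\vskip1mm

(a) Let $A_0\subseteq A_1\subseteq\cdots$ be an infinite chain in which $A_{i+1}$ is the local ring of a closed point on the exceptional line of the blowup of $A_i$. Then $\bigcup A_i$ is a valuation ring.

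(b) The value group $\Gamma$ of a valuation of $\mathrm{Frac}(A_0)$ dominating $A_0$ has rational rank at most $2$. In particular $|\Gamma/2\Gamma|\le4$.

\begin{thm}\label{hensel}
Let $L$ be a finite separable extension of $F=k\ls{x,y}$ and $q$ an anisotropic form of dimension at least $3$ over $L$. Then $q$ is anisotropic over a compositum $LF'$, where $F'\supseteq F$ has a henselian valuation $v$, with residue field $\kappa$, of one of the following types:

$(\mathrm{I})$ $v$ is discrete and $\kappa\cong\ell(t)$ for a finite extension $\ell/k$;

$(\mathrm{II})$ $\kappa$ is algebraic over $k$ and $|v(F^*)/2v(F^*)|\le4$.
\end{thm}
\begin{proof}
By Proposition~\ref{glue}, $q$ is anisotropic over some $LF_\eta$ or some $LF_P$. In the first case we have a valuation of type (I). In the second, $A_P$ is a power series ring in two variables over its residue field, which is finite over $k$, and we apply the proposition again to $LF_P/F_P$.

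If this process stops, we have a valuation of type (I). Otherwise it produces a chain $A=A_0\subseteq A_1\subseteq\cdots$ of complete local rings, with fraction fields $F_i$, and an increasing chain of composita $LF_i$ over which $q$ is anisotropic. Then $q$ is anisotropic over their union, which is a compositum of $L$ and $F'=\bigcup F_i$.

The ring $V=\bigcup A_i$ is local and henselian, and its residue field is algebraic over $k$. Completing a regular local ring changes neither the exceptional line of its blowup nor the completed local rings along that line. So for each $i$, the rings $A_j$ with $j\ge i$ are the completions of a chain as in (a) that starts at $A_i$. Thus $V$ contains a valuation ring of $F_i$ for every $i$, and so $V$ is a valuation ring of $F'$. By (b), it is of type (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $m=\sup p(\ell(t))$ and $U=\sup u(\ell(t))$. Lemmas~\ref{lower} and~\ref{divisor} give $p(F)\ge m$ and $u(F)\ge2U$. In proving each reverse inequality, we may assume that the supremum concerned is finite.

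For a finite extension $\ell/k$, Lemma~\ref{lower} applied to the $t$-adic valuation of $\ell(t)$ gives $p(\ell)\le m$ and $u(\ell)\le U/2$, and also $s(\ell)<m$ if $\ell$ is nonreal. Taking $\ell=k(\sqrt{-1})$ shows that $m\ge2$ and $U\ge2$. The three bounds pass to arbitrary algebraic extensions of $k$, since a sum of squares or a torsion form is defined, as such, over a finite subextension. Hence a residue field $\kappa$ as in Theorem~\ref{hensel} satisfies
\[
p(\kappa)\le m,\qquad s(\kappa)<m\ \text{ if $\kappa$ is nonreal},\qquad
u(\kappa)\le\begin{cases}U&\text{in type (I)},\\ U/2&\text{in type (II)}.\end{cases}
\]

Suppose that $f=\sum g_i^2\in F^*$ is not a sum of $m$ squares. Then $q=m\times\dgf{1}\perp\dgf{-f}$ is anisotropic, and it stays so over a field $F'$ as in Theorem~\ref{hensel}. By \eqref{springer}, $m\times\dgf{1}$ is anisotropic over $\kappa$, so $\kappa$ is real. If $g_1$ has the least value among the $g_i$, then $f/g_1^2$ is a unit whose residue is a sum of squares, hence a sum of $m$ squares. By \eqref{springer}, $q$ is isotropic over $F'$, a contradiction. So $p(F)\le m$.

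Suppose that $q$ is an anisotropic torsion form over $F$ with $\dim q>2U$, and choose $F'$ as in Theorem~\ref{hensel}. The residue forms of $q$ are anisotropic and torsion, so each has dimension at most $u(\kappa)$. There are at most two of them in type (I) and at most four in type (II). In both cases $\dim q\le2U$, a contradiction. So $u(F)\le 2U$.
\end{proof}

\section{The case of three variables}\label{secThree}

We use Pfister's criterion for rational function fields, in the form given in \cite[Thm.~3.5]{BV}. For a real field $K$, the following are equivalent:

\vskip1mm

(1) $p(K(z))\le4$;

(2) $s(L)\le2$ for every nonreal finite extension $L/K$;

(3) $p(L)\le3$ for every finite extension $L/K$.

\vskip1mm

We also use the theorem of Cassels, Ellison and Pfister \cite{CEP} that $1+x^2y^4+x^4y^2-3x^2y^2$, which is a sum of squares in $\mathbb{Q}(x,y)$, is not a sum of three squares in $\mathbb{R}(x,y)$. By Tarski's principle, $\mathbb{R}$ can be replaced here by any real closed field. Hence $p(k(x,y))\ge4$ for every real field $k$.

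\begin{proof}[Proof of Theorem~\ref{thmB}]
By hypothesis, (1) holds for $K=k(t)$. So every nonreal finite extension of $k(t)$ has level at most $2$. The same is true of every nonreal algebraic extension of $k$, since it contains a nonreal finite extension $\ell$, and $s(\ell)=s(\ell(t))$.

We claim that the real field $F=k\ls{x,y}$ satisfies (2). Suppose that $\dgf{1,1,1}$ is anisotropic over a nonreal finite extension $L$ of $F$, and choose $LF'$ as in Theorem~\ref{hensel}. This field is henselian, being finite over $F'$. Its residue field is finite over $k(t)$ or algebraic over $k$, and it is nonreal by \eqref{springer}. So $\dgf{1,1,1}$ is isotropic over the residue field, and hence over $LF'$. This contradiction proves the claim.

It follows that $p(F(z))\le4$ and that $p(L)\le3$ for all finite extensions $L/F$. By Lemma~\ref{divisor}, $F$ has a discrete valuation with residue field $k(\sqrt{-1})(t)$. Extending it to $L$ and applying Lemma~\ref{lower} gives $p(L)\ge2$.

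The order valuation of $k\ps{x,y,z}$ has residue field $k(y/x,z/x)$, so $p(k\ls{x,y,z})\ge4$ by Lemma~\ref{lower}. It remains to see that $p(k\ls{x,y,z})\le p(F(z))$. The argument is that of \cite[Thm.~5.20]{CDLR} and \cite[\S4]{Hu15}. Let $f=\sum g_i^2\ne0$ in $k\ls{x,y,z}$. After multiplying $f$ by a square and making a linear change of variables, we may assume that the $g_i$ lie in the maximal ideal of $k\ps{x,y,z}$ and that $f(0,0,z)\ne0$. Weierstrass division gives $g_i=h_if+r_i$ with $h_i\in k\ps{x,y,z}$ and $r_i\in k\ps{x,y}[z]$. Then
\[
\sum r_i^2=f\cdot\Bigl(1-2\sum g_ih_i+f\sum h_i^2\Bigr).
\]
The last factor has constant term $1$, so it is a nonzero square. Thus $f$ is a square times a sum of squares in $F(z)$, and the inequality follows.
\end{proof}

\end{document}
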